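# The Bergman–Proudfoot theorem from Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman and Proudfoot proved that a smooth, nearly projective variety with a suitable tilting bundle is a connected component of a moduli space of quiver representations, provided the representations attached to its points are stable. We give a simpler proof, based on Nakayama's lemma and a dimension count. It uses no stacks, tangent spaces or obstruction theory. It also shows that smoothness and the $\mathbb G_m$-action are unnecessary, in every characteristic.

## 1. The theorem

Let $k$ be an algebraically closed field. Let $V$ be a connected $k$-scheme of finite type that is proper over $V_0=\operatorname{Spec}\Gamma(V,\mathcal O_V)$. Let $E=E_1\oplus\dots\oplus E_n$ be a sum of vector bundles of ranks $\alpha_i>0$, and put
$$A=\operatorname{End}(E)^{\mathrm{op}},\qquad F=\operatorname{Hom}(E,-)=\Gamma(V,E^\vee\otimes-).$$
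We assume that the algebra $A$ is finitely generated, as it is whenever $V_0$ is of finite type. It acts on $E^\vee$, and a closed point $p\in V$ gives the $A$-module $T(p)=F(\mathcal O_p)=E^\vee|_p$.

**The moduli space.** Let $R=\operatorname{Spec}B$ be the representation scheme of $A$ with dimension vector $\alpha$. A point of $R$ over a commutative $k$-algebra $\Lambda$ is a $\Lambda$-linear action of $A$ on $\bigoplus_i\Lambda^{\alpha_i}$ in which the idempotent $\mathrm{id}_{E_i}$ acts as the $i$-th projection. If $A$ is presented by a quiver with relations, such as the Bondal quiver of [BP], this is the usual space of quiver representations. The group $G=\prod_i\mathrm{GL}(\alpha_i)/\mathbb G_m$ acts on $R$ by conjugation.

Integers $\chi_i$ with $\sum\chi_i\alpha_i=0$ define a character and a line bundle,
$$\chi(g)=\prod_i\det(g_i)^{\chi_i},\qquad E_\chi=\bigotimes_i\det(E_i)^{\otimes\chi_i}.$$
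A function $f$ on a $G$-scheme has *weight* $r\chi$ if $f(g^{-1}z)=\chi(g)^rf(z)$. Write $B(r\chi)$ for the space of such functions on $R$. The GIT quotient is
$$M_\chi=\operatorname{Proj}\bigoplus_{r\ge0}B(r\chi),$$
with twisting sheaves $\mathcal O(r)$ and quotient map $q:R^{ss}\to M_\chi$. A point of $R^{ss}$ is *stable* if its stabilizer is finite and its orbit is closed in $R^{ss}$. As in [BP], $\chi$ is *great* if every $T(p)$ is stable.

**The tautological map.** Let $\pi:P\to V$ be the bundle of frames $\varphi=(\varphi_i:E_i^\vee\xrightarrow{\sim}\mathcal O^{\alpha_i})_i$, taken up to a common scalar. Over an open set $U$ that trivializes every $E_i$, it is $G\times U$. Writing the action of $A$ in a frame gives a $G$-equivariant morphism
$$\tau:P\to R.$$
If $\chi$ is great, $\tau$ lands in the stable locus. The tautological map $T_\chi:V\to M_\chi$ is then defined by $T_\chi\circ\pi=q\circ\tau$.

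**Theorem.** *Suppose that the derived functor $\mathbf RF$ is an equivalence, or merely fully faithful, and that $\chi$ is great. Then $T_\chi$ is an isomorphism of $V$ onto a connected component of $M_\chi$, and $T_\chi^*\mathcal O(1)\cong E_\chi$.*

The hypothesis on $\mathbf RF$ is used only for sheaves of finite length. So it does not matter whether the derived categories are bounded or unbounded, coherent or quasi-coherent.

## 2. Earlier work, and what is new

Bergman and Proudfoot [BP, Theorem 2.4] proved the theorem when $V$ is a smooth variety projective over $V_0$, a $\mathbb G_m$-action on $V$ contracts $V_0$ to a point, the $E_i$ form a "decent" equivariant collection, and $\mathbf RF$ is an equivalence. Theirs is the simplest earlier proof that I know.

Later work proves related statements without smoothness, using more machinery. Karmazyn [K] works over $\mathbb C$ and compares moduli functors by derived base change. He shows that $V$ is the whole moduli space, assuming in addition that $\alpha$ is indivisible, $\chi$ is generic and every stable module is some $T(p)$. Abdelgadir and Chan [AC] recover projective stacks in characteristic zero from a different moduli problem, their tensor stable moduli stack.

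What is new here is the proof. A lemma about finite-dimensional modules shows directly that **the frame bundle $P$ is an open subscheme of $R$**, and we then take semi-invariants. This removes four parts of the original argument.

1. **The tangent space computation.** In [BP, Theorem 1.12], the tangent spaces of $V$ and of the representation stack are identified with $\operatorname{Ext}^1$ groups. A base change calculation then shows that the resulting isomorphism is the differential of $T$. We need neither the identifications nor their compatibility.
2. **The smoothness argument**, which [BP] need in order to pass from tangent spaces to local rings.
3. **The identification of the stable part of $M_\chi$ with an open substack of $[R/G]$.** This amounts to the theorem that $q$ is a principal bundle there. We need only a topological property of $q$, and one formula then gives both the scheme structure and the line bundle.
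4. **The closed embedding $V_0\to\operatorname{Spec}B^G$** of [BP, Proposition 2.2], whose proof uses decency and divides a trace by $\alpha_i$. Integrality is enough, and a determinant gives it in every characteristic.

Several ideas are borrowed. The frame bundle, and the plan of proving openness from the derived equivalence and closedness from properness, come from [BP]. Viewing deformations as iterated extensions is familiar from Laudal's noncommutative deformation theory; see [E]. The end of the proof of the lemma is the Artinian case of the classical fact $\operatorname{Hilb}^1V=V$, a version of which is used in [K]. Related open immersions, into moduli of complexes or of representations, appear in [TV] and in [H, proof of Theorem 5.1], where étaleness is also tested on Artinian rings.

## 3. Two standard facts

A *test ring* is a finite-dimensional commutative local $k$-algebra $(\Lambda,\mathfrak m)$. We quote two textbook results, both of which also underlie the proof in [BP].

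**Fact A.** *Let $\tau:X\to Y$ be a morphism of $k$-schemes of finite type. Suppose that, for every test ring $\Lambda$, each $\Lambda$-point of $Y$ centred in $\tau(X(k))$ has exactly one lift to $X$. Then $\tau$ is an open immersion.*

Indeed, the hypothesis says that $\tau$ is injective on closed points and, by Yoneda's lemma, induces isomorphisms on their completed local rings. So $\tau$ is étale [EGA, 17.6.3]. Its diagonal is open and contains every closed point, so $\tau$ is a monomorphism. An étale monomorphism is an open immersion [EGA, 17.9.1].

**Fact B.** *If $\Omega\subseteq R^{ss}$ is a $G$-invariant open set of stable points, then $q(\Omega)$ is open and $q^{-1}(q(\Omega))=\Omega$. The sections of $\mathcal O(r)$ over $q(\Omega)$ are the functions of weight $r\chi$ on $\Omega$.*

The first sentence holds because $q$ is surjective, sends closed invariant sets to closed sets, and has each stable orbit as a fibre [MFK, Theorem 1.10 and Appendix 1.C]. The second then follows from the definition of $\operatorname{Proj}$.

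## 4. Proof of the theorem

A sheaf of finite length has no higher cohomology. So on such sheaves $F$ is exact and agrees with $\mathbf RF$. The hypothesis on $\mathbf RF$ therefore gives the following.

* **(i)** $F$ is fully faithful on sheaves of finite length.
* **(ii)** If $N$ and $N'$ have finite length, every extension of $F(N)$ by $F(N')$ is isomorphic, as an $A$-module, to $F(N'')$ for some extension $N''$ of $N$ by $N'$.

For (ii), the given module is the cone of a morphism $F(N)[-1]\to F(N')$. This morphism comes from a morphism $N[-1]\to N'$, and we take $N''$ to be its cone.

Let $\Lambda$ be a test ring. A point $x\in V(\Lambda)$ is a closed point $p$ together with a $k$-algebra map $x^\sharp:\mathcal O_{V,p}\to\Lambda$. Write $\Lambda_x$ for $\Lambda$, regarded through $x^\sharp$ as a sheaf supported at $p$. Then, as $A\otimes\Lambda$-modules,
$$F(\Lambda_x)=E^\vee_p\otimes_{\mathcal O_{V,p}}\Lambda=x^*E^\vee.$$

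**Lemma.**

*(a) Let $W$ be an $A\otimes\Lambda$-module that is free over $\Lambda$, with $W/\mathfrak mW\cong T(p)$. Then $W\cong x^*E^\vee$ for some $x\in V(\Lambda)$.*

*(b) Let $x,y\in V(\Lambda)$, and let $u:x^*E^\vee\to y^*E^\vee$ be an isomorphism of $A\otimes\Lambda$-modules. Then $x=y$, and $u$ is multiplication by a unit of $\Lambda$.*

*Proof.* (a) Put $\ell=\dim_k\Lambda$. Tensoring a composition series of $\Lambda$ with $W$ shows that the $A$-module $W$ is an iterated extension of $\ell$ copies of $F(\mathcal O_p)$. By (ii), $W\cong F(N)$ for a sheaf $N$ supported at $p$ with $\dim_kN=\ell$.

By (i), the action of $\Lambda$ on $W$ comes from an action on $N$. By exactness,
$$F(N/\mathfrak mN)\cong W/\mathfrak mW\cong F(\mathcal O_p),$$
so $N/\mathfrak mN$ is one-dimensional. By Nakayama's lemma, $N$ is a cyclic $\Lambda$-module. Since $\dim_kN=\dim_k\Lambda$, it is free of rank one.

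The action of $\mathcal O_{V,p}$ on $N$ is $\Lambda$-linear, so it is given by a $k$-algebra map $x^\sharp:\mathcal O_{V,p}\to\operatorname{End}_\Lambda(N)=\Lambda$. Thus $N\cong\Lambda_x$ and $W\cong x^*E^\vee$, compatibly with $\Lambda$.

(b) By (i), $u=F(v)$ for a $\Lambda$-linear isomorphism of sheaves $v:\Lambda_x\to\Lambda_y$. So $x$ and $y$ have the same centre $p$, and $v$ is multiplication by a unit $c\in\Lambda$. Linearity over $\mathcal O_{V,p}$ says that $c\,x^\sharp(f)=y^\sharp(f)\,c$ for all $f$. Hence $x=y$ and $u=c$. ∎

**Step 1: $P$ is open in $R$.** Let $W\in R(\Lambda)$ be centred in $\tau(P(k))$, so that $W/\mathfrak mW\cong T(p)$ for some $p$. By the definition of $\tau$, a lift of $W$ to $P$ is a point $x\in V(\Lambda)$ together with an isomorphism of $A\otimes\Lambda$-modules $x^*E^\vee\to W$, taken up to $\Lambda^\times$. A lift exists by part (a) of the lemma and is unique by part (b). By Fact A, $\tau$ is an open immersion. We identify $P$ with its image, which consists of stable points because $\chi$ is great.

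**Step 2: $V$ is open in $M_\chi$, and $\mathcal O(1)$ restricts to $E_\chi$.** Let $U\subseteq V$ be open, and apply Fact B to $\Omega=\pi^{-1}(U)$. It shows that $T_\chi(U)=q(\Omega)$ is open and that $T_\chi^{-1}(T_\chi(U))=U$. Since this holds for every $U$, the map $T_\chi$ is a homeomorphism onto an open set.

The section $s(\varphi)=\bigotimes_i(\det\varphi_i)^{\chi_i}$ trivializes $\pi^*E_\chi$ and satisfies $s(g\varphi)=\chi(g)s(\varphi)$. So for a function $f$ on $\pi^{-1}(U)$, the section $fs^r$ is invariant, and hence descends to $U$, exactly when $f$ has weight $r\chi$. With Fact B this gives
$$\Gamma\bigl(T_\chi(U),\mathcal O(r)\bigr)=\{\text{functions of weight }r\chi\text{ on }\pi^{-1}(U)\}=\Gamma\bigl(U,E_\chi^{\otimes r}\bigr),$$
compatibly with restrictions and products. The case $r=0$ says that $T_\chi$ is an open immersion. The case $r=1$ says that $T_\chi^*\mathcal O(1)\cong E_\chi$.

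**Step 3: $V$ is closed in $M_\chi$.** A function $f\in\Gamma(V,\mathcal O_V)$ defines an element of $A$, and the determinant of its action is an invariant function on $R$. This invariant pulls back to $f^{\operatorname{rank}E}$ on $V$, since $f$ acts on $E^\vee$ as a scalar. So $\Gamma(V,\mathcal O_V)$ is integral over the image of $B^G$.

The composite $V\to V_0\to\operatorname{Spec}B^G$ is therefore a proper map followed by an integral one, and so is universally closed. It factors through $T_\chi$, and $M_\chi$ is separated over $\operatorname{Spec}B^G$. Hence $T_\chi(V)$ is closed.

The image of $T_\chi$ is thus open, closed and connected, so it is a connected component of $M_\chi$. Together with Step 2, this proves the theorem. ∎

**Remark.** We gave $R$ its natural, possibly non-reduced, scheme structure. When $V$ is reduced, the theorem also holds with $R_{\mathrm{red}}$ in place of $R$. In that case $P$ is reduced, so Step 1 makes it an open subscheme of $R_{\mathrm{red}}$, and Steps 2 and 3 are unchanged.
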